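\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cl}{cl}
\newcommand{\emphdef}[1]{{\sf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Color}{\textnormal{\textsc{Color}}}
\newcommand{\Try}{\textnormal{\textsc{Try}}}

\title{Semirandom Graph $k$-Coloring Down to the Hardness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
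\maketitle

\begin{abstract}
The semirandom model of Blum and Spencer is a standard test for graph coloring algorithms. A balanced $k$-coloring is planted on $n$ vertices, each bichromatic pair becomes an edge with probability $p$, and an adversary then adds any further bichromatic edges. For constant $k$, Feige and Kilian showed in 1998 that such graphs can be $k$-colored efficiently when $np\ge(1+\eps)k\ln n$. This is the point at which the planted coloring becomes unique. In 2004, Coja-Oghlan proved NP-hardness for $np\le(\frac12-\eps)k\ln n$, leaving a gap of a factor of two.

We close this gap: the threshold is $\frac12k\ln n$. We give a deterministic algorithm that colors every graph optimally and has polynomial expected runtime against every adversary whenever $np\ge\max\{(\frac12+\eps)k\ln n,\,Ck^2\}$. Here $k$ may grow with $n$. For constantly many classes of linear sizes $n_1\le\dots\le n_k$, we show that the threshold between polynomial time and NP-hardness is $p=\ln n/(n_2+n_3)$. The same algorithm has polynomial average runtime over all $k$-colorable graphs with $M$ edges, for every $M\ge Ck^2n$.

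Our approach follows the recent average-case algorithm of Marcussen, Pyne, Rubinfeld, Shapira and Tauber, which certifies that a core is uniquely colorable and then propagates its coloring. We use a certificate that exists in sparse graphs and survives the addition of edges.
\end{abstract}

\section{Introduction}

Finding a $k$-coloring of a $k$-colorable graph is NP-hard for every $k\ge3$, yet it is easy for many distributions of random $k$-colorable graphs \cite{DyF,AK,MPRST}. Algorithms for random inputs often depend on statistics, such as degrees, codegrees or eigenvalues, that a few extra edges can distort. To ask for more robust algorithms, Blum and Spencer \cite{BS} studied graphs that are produced jointly by chance and by an adversary. We use the standard form of their model \cite{FK,CO}.

\begin{definition}[Semirandom model]\label{def:model}
Fix a partition of $V=[n]$ into \emphdef{planted classes} $V_1,\dots,V_k$ of sizes $n_1,\dots,n_k$. Form $G_0$ by joining each pair of vertices from different classes independently with probability $p$. An adversary of unlimited computational power sees the partition and $G_0$, and adds any edges between different classes. The algorithm receives only the resulting graph $G$. The model is \emphdef{balanced} if every $n_i$ equals $n/k$.
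\end{definition}

The basic question is how much randomness is needed to make coloring easy. Consider the balanced model with constant $k$. The algorithms of \cite{BS} need $np$ to be a positive power of $n$. Feige and Kilian \cite{FK} reduced this to $np\ge(1+\eps)k\ln n$, and proved NP-hardness for $np\le(1-\eps)\ln n$. Coja-Oghlan \cite{CO} extended the algorithmic bound to growing $k$ and strengthened the hardness bound to $np\le(\frac12-\eps)k\ln(n/k)$. To our knowledge, the complexity of the problem between $\frac12k\ln n$ and $k\ln n$ has been open since then, even for $k=3$.

There is a structural reason for algorithms to stop at $k\ln n$. When $np\le(1-\eps)k\ln n$, polynomially many vertices have no random edge to one of the other classes. The planted coloring then cannot be recovered, and the adversary is free to add edges among these ambiguous vertices. We show that a coloring can nevertheless be found throughout the open range.

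\subsection{Our Results}

Our upper bounds all concern one deterministic algorithm, \Color. It is not told $k$ or $p$, and on \emph{every} graph $G$ it outputs a proper coloring with exactly $\chi(G)$ colors. Let $T^*(G_0)$ be its maximum runtime over all graphs that the adversary can produce from $G_0$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, in the balanced semirandom model with $k=k(n)\ge3$ and
\[
np\ \ge\ \max\Big\{\frac k2\,\ln\frac{k^2n}{\ln n},\ Ck^2\Big\},
\]
we have $\E[T^*(G_0)]\le\poly(n)$. The polynomial does not depend on $k$ or $p$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Sections~\ref{sec:structure} and~\ref{sec:alg}. For fixed $\eps>0$ and large $n$, its hypothesis follows from $np\ge\max\{(\frac12+\eps)k\ln n,Ck^2\}$, as one sees by treating $k\le\ln n$ and $k>\ln n$ separately. It therefore matches the hardness bound of \cite{CO} for all $k=o(\ln n)$. For constant $k$, it covers the critical value $np=\frac12k\ln n$ itself.

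The best previous guarantees are the following three results of \cite{CO}. Theorem~\ref{thm:main} improves the coefficient of $k\ln n$ in each of them.
\begin{center}
\begin{tabular}{llll}
Source & Lower bound on $np$ & Output & Polynomial runtime\\ \hline
\cite{CO} & $\max\{(1+\eps)k\ln n,\ Ck^2\}$ & optimal coloring & with high probability\\
\cite{CO} & $C\max\{k\ln n,\ k^2\}$ & $k$-coloring & in expectation\\
\cite{CO} & $Ck\ln n$, for $k\le\ln^{1/3}n$ & optimal coloring & in expectation\\
Theorem~\ref{thm:main} & $\max\{(\frac12+\eps)k\ln n,\ Ck^2\}$ & optimal coloring & in expectation
\end{tabular}
\end{center}

Next, we determine the threshold for arbitrary class proportions. It is governed by the second and third smallest classes.

\begin{theorem}\label{thm:unequal}
Fix $k\ge3$ and rationals $0<\alpha_1\le\dots\le\alpha_k$ with sum $1$. Consider the semirandom model with $n_i=\alpha_in$, for those $n$ that make these sizes integers.
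\begin{enumerate}
\item If $p(n_2+n_3)-\ln n\to\infty$, then $T^*(G_0)\le\poly(n)$ with probability $1-o(1)$.
\item Suppose $p(n_2+n_3)\le(1-\eps)\ln n$ for a fixed $\eps\in(0,1)$. Unless $\mathsf{NP}=\mathsf{RP}$, no randomized polynomial-time algorithm $k$-colors $G$ with probability at least $2/3$ for all large $n$, all partitions with these sizes, and all adversaries.
\end{enumerate}
\end{theorem}

We prove the two parts in Sections~\ref{sec:unequal} and~\ref{sec:LB}. The balanced case of the second part is due to \cite{CO}.

Finally, our tools apply to the uniform distribution over \emph{sparse} $k$-colorable graphs. For this distribution, Coja-Oghlan, Krivelevich and Vilenchik \cite{CKV} gave a polynomial-time algorithm that succeeds with high probability. We obtain a polynomial average runtime, as Dyer and Frieze \cite{DyF} did for dense graphs.

\begin{theorem}\label{thm:uniform}
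There is an absolute constant $C$ such that the following holds for $k=k(n)\ge3$ and $M\ge Ck^2n$. If the set of $k$-colorable graphs on $[n]$ with exactly $M$ edges is nonempty, then the average runtime of \Color{} over this set is at most $\poly(n)$.
\end{theorem}

We prove Theorem~\ref{thm:uniform} in Appendix~\ref{sec:uniform}.

\paragraph{The upper bound, in brief:} We certify that a large subgraph, the core, is uniquely colorable, and we propagate its coloring. Each remaining vertex is left with a list of possible colors. Lists of size two appear below $k\ln n$, but they can be handled by 2-SAT whatever edges the adversary adds. Lists of size three appear only near $\frac12k\ln n$.

\paragraph{The lower bound, in brief:} Below the threshold, each of the three smallest classes has polynomially many vertices with no random edge to the other two. The adversary places an arbitrary 3-colorable graph on these vertices.

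\subsection{Related Work}

\paragraph{Certified cores:} Marcussen, Pyne, Rubinfeld, Shapira and Tauber \cite{MPRST} color a uniformly random $k$-colorable graph in average time $O(nk)$, for $k\le n^{1/37}$. We take our plan from their work: certify the unique colorability of a core, make only forced deductions from it, and pay for exhaustive search with strong tail bounds. Their core is a small sample, certified by its degrees and codegrees. In our setting a small sample may span no edges, and the adversary can distort both statistics. We therefore need a different core and a different certificate.

\paragraph{Semirandom coloring:} Expected polynomial time at polynomially large degrees was studied in \cite{SFV}. Krivelevich and Vilenchik \cite{KV} and B\"ottcher and Vilenchik \cite{BV} treat sparser graphs by restricting the adversary. Our certificate uses the semidefinite relaxation of \cite{KMS,FJ}. Coja-Oghlan \cite{CO} used such a relaxation to collapse each planted class to a single vector, which is possible only when the coloring is unique. Lemma~\ref{lem:certificate} is a quantitative version of this phenomenon for a core. Our lower bound follows the embedding argument of \cite{FK,CO}.

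\paragraph{Planted and uniform models:} Alon and Kahale \cite{AK} color sparse planted graphs by recovering a core and searching the small components outside it. Our peeling step comes from their work. With the help of semidefinite programming, this strategy was extended to expected polynomial time in the planted model \cite{Bot} and to the uniform model \cite{CKV}. In the semirandom model, the adversary can merge the small components into a large one.

\paragraph{Adversarial planting:} David and Feige \cite{DaF} let an adversary plant a coloring in a random graph or an expander. For random host graphs of degree at least $Cn^{2/3}$, they complete a partial coloring by 2-SAT, a device that was also used by Edwards \cite{Edw}. Wrzos-Kaminska \cite{WK} recently gave a sublinear-time algorithm for approximate recovery in the expander model.

\paragraph{Sparse random matrices:} We use Grothendieck's inequality to find a large submatrix with a good eigenvalue bound, in the spirit of \cite{GV,LLV}. Our version controls the number of deleted vertices in each class separately, which gives the dependence $Ck^2$.

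\subsection{Open Problems}

For unequal classes, Theorem~\ref{thm:unequal} gives polynomial time only with high probability. Our expected-time argument would require $n_1+n_2$ in place of $n_2+n_3$, and we do not know whether the two notions have the same threshold. We also do not determine the threshold for $k\gg\ln n$, where the term $Ck^2$ dominates. Finally, it would be interesting to reach the threshold in nearly linear time.

\subsection{Roadmap}

Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelims} lists the known results that we use. Section~\ref{sec:structure} shows that $G_0$ has a large certified core and that few vertices outside it are ambiguous. Section~\ref{sec:alg} presents and analyzes the algorithm. Section~\ref{sec:LB} contains the lower bound, and Appendix~\ref{sec:uniform} treats the uniform distribution.

\section{Algorithm Overview and Proof Ideas}\label{sec:overview}

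In this overview the model is balanced, and $d=np/k$ is the expected number of random edges from a vertex to another class.

\subsection{The Coloring Algorithm}

For a guess of $k$, the algorithm has three phases.
\begin{enumerate}
\item (Phase 1) For each pair of vertices, a semidefinite program tries to prove that they have the same color in every $k$-coloring. These proofs are always sound, and extra edges can only help them. The $k$ largest groups of provably equal vertices form the core.
\item (Phase 2) A vertex with colored neighbors of all colors but one receives the remaining color. We repeat this for as long as possible.
\item (Phase 3) We cut the list of each uncolored vertex into blocks of at most two colors. For each way of choosing one block per vertex, we solve a 2-SAT instance.
\end{enumerate}
An exact algorithm with runtime $2^n\poly(n)$ runs in parallel.

\subsection{The Graph Structure}

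Since extra edges only help, it suffices to understand $G_0$. We need two facts about it.

First, except with probability $2^{-n}$, the graph $G_0$ has a certified core that contains $99\%$ of each class. The algorithm never has to locate this subgraph or to separate random edges from adversarial ones. The existence of the core is enough to make Phase 1 succeed.

Second, few vertices have lists of size three or more. A vertex misses two given classes with probability about $e^{-2d}$. This suggests that Phase 3 has expected cost about $\exp(O(nk^2e^{-2d}))$, which is polynomial under the hypothesis of Theorem~\ref{thm:main}. The difficulty is that lists are defined by the colored set, and this set depends on the same random edges. We define a canonical subset $W$ of the colored vertices that does not change when vertices outside $W$ are deleted. To analyze a set $S$ outside $W$, we can then compute $W$ from $G_0-S$ before exposing the edges at $S$.

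\subsection{Unequal Classes}

When the classes have different sizes, Phase 3 first tries the two colors of each list whose classes are largest. This omits the planted color of a vertex only if the vertex misses two classes that are at least as large as its own. Two such classes contain at least $n_2+n_3$ vertices.

\section{Preliminaries}\label{sec:prelims}

All graphs have vertex sets contained in $V=[n]$. A \emphdef{$k$-coloring} is a proper coloring with colors from $[k]$, which need not use every color. We write $\sigma(v)$ for the index of the planted class of $v$. For a tuple $H=(H_1,\dots,H_k)$ of disjoint vertex sets, we also write $H$ for their union.

\subsection{Prior Results on Coloring}

\begin{fact}[\cite{BHK}]\label{fact:exact}
An optimal coloring of any $n$-vertex graph can be found in time $2^n\poly(n)$.
\end{fact}

\begin{fact}[see \cite{Edw}]\label{fact:2sat}
Given a graph and a list of at most two colors for each vertex, one can in polynomial time find a proper coloring from the lists or decide that none exists.
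\end{fact}

\subsection{The Semidefinite Relaxation}

Let $J$ be the all-ones matrix. For $2\le k\le n$, let $\cK$ be the set of symmetric $n\times n$ matrices $Y$ with
\[
Y_{vv}=1\ \text{ for all }v,\qquad Y_{uv}\ge0\ \text{ for all }u,v,\qquad Y-J/k\succeq0 .
\]
For a graph $F$ and distinct vertices $u,v$, define
\[
\theta_F(u,v)=\min_{Y\in\cK}\Big(Y_{uv}+\sum_{ab\in E(F)}Y_{ab}\Big).
\]
This quantity is nonnegative, and it does not decrease when edges are added to $F$.

In the off-diagonal coordinates, $\cK$ lies in the unit cube and contains the ball of radius $1/(2n)$ around $J/k+(1-1/k)I$. It also has a polynomial-time separation oracle. Hence the ellipsoid method \cite{GLS} computes $\theta_F(u,v)$ to additive error $1/4$ in deterministic polynomial time.

\subsection{Inequalities}

The following standard results can be found in \cite{Ver}.

\begin{fact}[Bernstein and Chernoff]\label{fact:bernstein}
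Let $Z$ be a sum of independent centered random variables, each at most $b$ in absolute value, and suppose $Z$ has variance at most $\nu$. Then $\Pr[Z\ge x]\le\exp(-x^2/(2\nu+2bx/3))$ for $x>0$. If instead $Z$ is binomial with mean $\mu$, then $\Pr[Z\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$ for $\delta\in(0,1)$.
\end{fact}

\begin{fact}[Nets]\label{fact:net}
There is a set $\mathcal N$ of at most $9^k$ unit vectors in $\mathbb R^k$ such that every real $k\times k$ matrix $\Gamma$ has operator norm $\|\Gamma\|\le2\max_{a,b\in\mathcal N}a^{\top}\Gamma b$.
\end{fact}

\begin{fact}[Grothendieck's inequality]\label{fact:groth}
For every real $n\times n$ matrix $\Lambda$ and all vectors $z_1,\dots,z_n$ of norm at most $1$,
\[
\Big|\sum_{u,v}\Lambda_{uv}\ip{z_u}{z_v}\Big|\le2\max_{s,t\in\{\pm1\}^n}\sum_{u,v}\Lambda_{uv}s_ut_v .
\]
\end{fact}

\section{Properties of Most Planted Graphs}\label{sec:structure}

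Throughout this section, $\rho\ge1$ is a constant and $m$ is a real number with $m\le n_i\le\rho m$ for all $i$. We set $d=pm$. Let $A$ be the adjacency matrix of $G_0$, and let $B=A-\E A$.

\subsection{The properties}

\begin{definition}\label{def:core}
A tuple $H=(H_1,\dots,H_k)$ of disjoint nonempty independent sets of a graph $F$ is a \emphdef{certified core} if
\begin{itemize}
\item every two parts are joined by at least one edge, and
\item $\theta_{F[H]}(u,v)\ge1$ for all distinct $u,v$ in the same part.
\end{itemize}
It is a \emphdef{good core} if, in addition, $H_i\subseteq V_i$ and $|V_i\setminus H_i|\le m/100$ for all $i$.
\end{definition}

Whether $H$ is certified depends only on the induced subgraph $F[H]$. Since $\theta$ is monotone, a good core of $G_0$ is also a good core of every graph that the adversary can produce.

\begin{definition}\label{def:closure}
Let $H$ be a tuple of disjoint vertex sets in $F$. A \emphdef{move} takes a vertex $v\notin H$ that has a neighbor in $H_j$ for every $j\ne i$, and adds it to $H_i$. The \emphdef{closure} $\cl_F(H)$ is obtained by making moves until none is available.
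\end{definition}

The main result of this section is the following.

\begin{theorem}[Structural theorem]\label{thm:structure}
There are constants $c,C_0>0$, depending only on $\rho$, such that the following holds whenever $d\ge C_0k$. With probability at least $1-e^{-cdm}$, the graph $G_0$ has a good core that spans at least $\frac12p\sum_{i<j}n_in_j$ edges.
\end{theorem}

\subsection{A certified core is uniquely colorable}

\begin{lemma}\label{lem:sound}
If some $k$-coloring of $F$ gives $u$ and $v$ different colors, then $\theta_F(u,v)=0$. Consequently, every $k$-coloring of $F$ is constant on each part of a certified core, and gives different parts different colors.
\end{lemma}
\begin{proof}
Extend the coloring arbitrarily to $V$. Let $Y_{ab}=1$ if $a$ and $b$ have the same color, and $Y_{ab}=0$ otherwise. For $w\in\mathbb R^n$, let $w^{(i)}$ be the sum of the entries of $w$ on color $i$. By Cauchy--Schwarz,
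\[
w^{\top}Yw=\sum_i(w^{(i)})^2\ge\frac1k\Big(\sum_iw^{(i)}\Big)^2=\frac1kw^{\top}Jw .
\]
Thus $Y\in\cK$, and its objective value is $0$. The second statement follows by applying the first to $F[H]$ and using the edges between the parts.
\end{proof}

Propagation preserves this uniqueness.

\begin{lemma}\label{lem:closure}
Let $F\subseteq F'$ be graphs in which $V_1,\dots,V_k$ induce no edges. Let $H$ and $H'$ be tuples of vertex sets in $F$ and $F'$ with $H_i\subseteq H'_i\subseteq V_i$ for all $i$. Then, for any orders of moves,
\[
\cl_F(H)_i\subseteq\cl_{F'}(H')_i\subseteq V_i\qquad\text{for all }i.
\]
In particular, these closures do not depend on the order of moves.
\end{lemma}
\begin{proof}
A vertex with a neighbor in every $V_j$, $j\neq i$, lies in $V_i$. By induction on the moves, the $i$th parts of both closures lie in $V_i$.

Put $K=\cl_{F'}(H')$. Suppose that the tuple built so far in $F$ is contained in $K$ part by part, and that the next move adds $v$ to part $i$. Then $v\in V_i$, and $v$ has an $F'$-neighbor in every $K_j$, $j\ne i$. Since $K$ admits no move, $v$ is already in $K$, and hence in $K_i$. The first inclusion follows by induction.
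\end{proof}

\subsection{Constructing a good core}

We first give a deterministic condition for a core to be certified. It does not require any upper bound on individual degrees.

\begin{lemma}\label{lem:certificate}
Let $d\ge10\rho$ and $\lambda=d/(5\rho)$. Let $H_i\subseteq V_i$ satisfy $|V_i\setminus H_i|\le m/100$ for all $i$. Suppose that the following hold in $G_0$.
\begin{enumerate}
\item[(a)] For all $i\neq j$, every vertex of $H_i$ has at least $0.8\,pn_j$ neighbors in $H_j$.
\item[(b)] For all $i\ne j$, there are at most $1.1\,pn_in_j$ edges between $H_i$ and $H_j$.
\item[(c)] The principal submatrix $B[H]$ satisfies $B[H]\succeq-\lambda I$.
\end{enumerate}
Then $H$ is a good core of $G_0$.
\end{lemma}
\begin{proof}
By (a), every two parts are joined by an edge. Fix $Y\in\cK$. Since $Y\succeq0$, there are unit vectors $x_v$ with $Y_{uv}=\ip{x_u}{x_v}$. Let $\mu_i$ be the average of $x_v$ over $H_i$. For $v\in H_i$ put $y_v=x_v-\mu_i$, and let
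\[
\Delta=\sum_{v\in H}\|y_v\|^2=\sum_i|H_i|\,(1-\|\mu_i\|^2).
\]
For distinct $u,v$ in the same part,
\[
1-Y_{uv}=\tfrac12\|y_u-y_v\|^2\le\|y_u\|^2+\|y_v\|^2\le\Delta .
\]
It therefore suffices to show that the sum of $Y$ over the edges of $G_0[H]$ is at least $\Delta$.

Apply $Y-J/k\succeq0$ to the vector that equals $1/|H_i|$ on each $H_i$ and $0$ elsewhere. This gives $\|\sum_i\mu_i\|^2\ge k$, and so
\begin{equation}\label{eq:means}
2\sum_{i<j}\ip{\mu_i}{\mu_j}\ \ge\ \sum_i(1-\|\mu_i\|^2)\ \ge\ \frac{\Delta}{\rho m}.
\end{equation}
For $u\in H_i$ and $v\in H_j$ we have the identity
\begin{equation}\label{eq:identity}
Y_{uv}=\ip{x_u}{\mu_j}+\ip{\mu_i}{x_v}-\ip{\mu_i}{\mu_j}+\ip{y_u}{y_v}.
\end{equation}
The first three inner products are nonnegative, because they are averages of entries of $Y$.

Sum \eqref{eq:identity} over the edges between $H_i$ and $H_j$. By (a), the first term contributes at least
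\[
0.8\,pn_j\sum_{u\in H_i}\ip{x_u}{\mu_j}=0.8\,pn_j|H_i|\ip{\mu_i}{\mu_j}\ge0.79\,pn_in_j\ip{\mu_i}{\mu_j}.
\]
The same bound holds for the second term. By (b), the first three terms together contribute at least $0.4\,pn_in_j\ip{\mu_i}{\mu_j}\ge0.4\,dm\ip{\mu_i}{\mu_j}$. By \eqref{eq:means}, their total over all $i<j$ is at least $d\Delta/(5\rho)$.

For the last term, note that $\E A$ is constant on each block $H_i\times H_j$, and that the vectors $y_v$ sum to zero on each part. So, by (c), the total contribution of the last term is
\[
\frac12\sum_{u,v\in H}A_{uv}\ip{y_u}{y_v}=\frac12\sum_{u,v\in H}B_{uv}\ip{y_u}{y_v}\ \ge\ -\frac{\lambda\Delta}2=-\frac{d\Delta}{10\rho}.
\]
The sum of $Y$ over the edges of $G_0[H]$ is thus at least $d\Delta/(10\rho)\ge\Delta$.
\end{proof}

To obtain (b) and (c), we use a discrepancy bound. Set $\eta=1/(4000\rho)$. For $s,t\in\{\pm1\}^n$, define the $k\times k$ matrix $\Gamma(s,t)$ by
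\[
\Gamma(s,t)_{ij}=\sum_{u\in V_i,\,v\in V_j}B_{uv}s_ut_v .
\]

\begin{lemma}\label{lem:disc}
Except with probability $4^n81^k\exp(-\eta^2dm/(20\rho^2))$, we have $\|\Gamma(s,t)\|\le\eta dm$ for all $s,t\in\{\pm1\}^n$.
\end{lemma}
\begin{proof}
Fix $s,t$ and unit vectors $a,b\in\mathbb R^k$. Then
\[
a^{\top}\Gamma(s,t)b=\sum_{i<j}\ \sum_{u\in V_i,\,v\in V_j}B_{uv}\,(a_ib_js_ut_v+a_jb_is_vt_u).
\]
The summands are independent, centered, and at most $2$ in absolute value. The variance of the sum is at most
\[
p(\rho m)^2\sum_{i<j}2(a_i^2b_j^2+a_j^2b_i^2)\le2\rho^2dm .
\]
By Fact~\ref{fact:bernstein}, the sum exceeds $\eta dm/2$ with probability at most $\exp(-\eta^2dm/(20\rho^2))$. Take a union bound over $s,t$ and over $a,b$ in the net of Fact~\ref{fact:net}.
\end{proof}

\begin{lemma}\label{lem:pietsch}
Suppose that $\|\Gamma(s,t)\|\le\eta dm$ for all $s,t\in\{\pm1\}^n$. Then there is a set $R_0$ with $|R_0\cap V_i|\le m/400$ for all $i$ and $B[V\setminus R_0]\succeq-\lambda I$, where $\lambda=d/(5\rho)$.
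\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of nonnegative diagonal matrices $D$ with $\sum_{v\in V_i}D_{vv}\le2\eta dm$ for every $i$. Let $\mathcal Z$ be the set of positive semidefinite matrices of trace $1$.

Fix $Z\in\mathcal Z$ and put $a_i=\max_{v\in V_i}\sqrt{Z_{vv}}$. Then $\max_{D\in\mathcal D}\ip DZ=2\eta dm\|a\|^2$. We can write $Z_{uv}=a_{\sigma(u)}a_{\sigma(v)}\ip{z_u}{z_v}$ with all $\|z_v\|\le1$. Fact~\ref{fact:groth} gives
\[
|\ip BZ|\le2\max_{s,t}a^{\top}\Gamma(s,t)a\le2\eta dm\|a\|^2 .
\]
Hence $\min_{Z\in\mathcal Z}\max_{D\in\mathcal D}\ip{B+D}Z\ge0$. Both sets are compact and convex, so the minimax theorem gives a single $D\in\mathcal D$ with $B+D\succeq0$.

Let $R_0=\{v:D_{vv}>\lambda\}$. Then $B[V\setminus R_0]\succeq-\lambda I$, and $|R_0\cap V_i|\le2\eta dm/\lambda=m/400$.
\end{proof}

We obtain (a) by peeling.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
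Take $C_0$ large in terms of $\rho$. Note that $m\ge d\ge C_0k$ and $dm\ge C_0n/\rho$.

Call $R\subseteq V$ \emph{small} if $|R\cap V_j|\le m/100$ for all $j$. Call $v$ \emph{$R$-deficient} if, for some $j\ne\sigma(v)$, it has fewer than $0.8\,pn_j$ neighbors in $V_j\setminus R$. For a fixed small $R$, each such count is binomial with mean at least $0.99\,pn_j$. By Fact~\ref{fact:bernstein}, $v$ is $R$-deficient with probability at most $ke^{-d/100}\le e^{-d/200}$. These events are independent for the vertices of one class.

Take a union bound over $R$, the class, and a set of $\lceil m/400\rceil$ vertices in that class. Except with probability $k4^ne^{-dm/80000}$,
\begin{equation}\label{eq:deficient}
\text{for every small $R$, each class has fewer than $m/400$ $R$-deficient vertices.}
\end{equation}
Since $k\le n\le\rho dm/C_0$, both \eqref{eq:deficient} and the conclusion of Lemma~\ref{lem:disc} hold with probability at least $1-e^{-cdm}$, for some $c=c(\rho)>0$. Assume that they hold.

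Start with the set $R=R_0$ from Lemma~\ref{lem:pietsch}. While some vertex outside $R$ is $R$-deficient, add it to $R$. An added vertex stays deficient as $R$ grows. Suppose that some class eventually has $\lceil m/400\rceil$ added vertices, and consider the first such time. Then $|R\cap V_j|\le m/200+1\le m/100$ for all $j$, which contradicts \eqref{eq:deficient}. So the process ends with a small set $R$.

Let $H_i=V_i\setminus R$. Condition (a) of Lemma~\ref{lem:certificate} holds because the process has ended, and (c) holds because $H$ avoids $R_0$. For (b), take $s$ and $t$ to be the all-ones vector. The number of edges between $V_i$ and $V_j$ is then
\[
pn_in_j+\Gamma(s,t)_{ij}\le pn_in_j+\eta dm\le1.1\,pn_in_j .
\]
Thus $H$ is a good core. By (a), it has at least $0.79\,pn_in_j$ edges between $H_i$ and $H_j$ for all $i\ne j$.
\end{proof}

\subsection{The vertices left after propagation}\label{sec:leftover}

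Fix a total order on all $k$-tuples of subsets of $V$. For an induced subgraph $F$ of $G_0$ that has a good core, let $W(F)$ be the closure in $F$ of its first good core. This tuple is used only in the analysis.

\begin{lemma}\label{lem:leaveout}
Suppose that $G_0$ has a good core and that $S$ is disjoint from $W(G_0)$. Then $G_0-S$ has a good core, and $W(G_0-S)=W(G_0)$.
\end{lemma}
\begin{proof}
The good cores of $G_0-S$ are exactly the good cores of $G_0$ that avoid $S$. The first good core of $G_0$ avoids $S$, so it is also the first one in $G_0-S$. The moves that build $W(G_0)$ involve no vertex of $S$, so they are valid in $G_0-S$. After these moves, no further move is available in either graph.
\end{proof}

Let $\cG$ be the event that $G_0$ has a good core. On $\cG$, write $W=W(G_0)$ and $X=V\setminus W$. We say that $v\in X$ \emphdef{misses} a color $j\neq\sigma(v)$ if $v$ has no $G_0$-neighbor in $W_j$. Every vertex of $X$ misses some color, since $W$ admits no move. Let $\cE$ be the event that $\cG$ holds and $|X|\le1/p$.

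\begin{lemma}\label{lem:tails}
If $d\ge C_0k$ and $C_0$ is large enough in terms of $\rho$, then the following hold.
\begin{enumerate}
\item $\E\big[k^{|X|}\,\mathbf 1_{\cG\setminus\cE}\big]\le e^{-d/2}$.
\item Let $S\subseteq V$, and for each $v\in S$ let $a_v,b_v$ be distinct colors other than $\sigma(v)$. Then
\[
\Pr\big[\cE,\ S\subseteq X,\text{ and each $v\in S$ misses $a_v$ and $b_v$}\big]\le\prod_{v\in S}e^{1-p(n_{a_v}+n_{b_v})}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $S$ and expose $G_0-S$. If this graph has no good core, then by Lemma~\ref{lem:leaveout} the event ``$\cG$ and $S\subseteq X$'' is impossible. Otherwise $W'=W(G_0-S)$ is determined, and that event implies $W=W'$. The pairs between $S$ and $W'$ are still unexposed, and different vertices of $S$ use disjoint sets of these pairs.

For the first part, each $W'_j$ has at least $0.99m$ vertices. So a vertex $v\in S$ has no neighbor in some $W'_j$, $j\ne\sigma(v)$, with probability at most $ke^{-0.99d}$. It follows that $\Pr[\cG,\,X=S]\le(ke^{-0.99d})^{|S|}$. Using $\binom ns\le(en/s)^s$ and $np\le\rho kd$, we get
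\[
\E\big[k^{|X|}\mathbf 1_{\cG\setminus\cE}\big]\le\sum_{s>1/p}\binom ns\big(k^2e^{-0.99d}\big)^s\le\sum_{s\ge1}\big(e\rho k^3d\,e^{-0.99d}\big)^s\le e^{-d/2}.
\]

For the second part, the event is impossible unless $|V\setminus W'|\le1/p$. In that case $|W'_{a_v}|+|W'_{b_v}|\ge n_{a_v}+n_{b_v}-1/p$. So $v$ has no neighbor in $W'_{a_v}\cup W'_{b_v}$ with probability at most $e^{1-p(n_{a_v}+n_{b_v})}$, independently for each $v\in S$.
\end{proof}

\section{\texorpdfstring{$k$}{k}-Coloring Down to the Threshold}\label{sec:alg}

\subsection{The Algorithm}

For $2\le k\le n$, the subroutine $\Try_k$ returns either a coloring of $G$ or \textsc{Fail}.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Procedure} $\Try_k(G)$
\begin{enumerate}
\item \textbf{Certify a core.} Estimate $\theta_G(u,v)$ to within $1/4$ for all distinct $u,v$. Call $u$ and $v$ \emph{tied} if the estimate exceeds $1/2$. Let $D_1,\dots,D_k$ be the $k$ largest components of the graph of ties. Return \textsc{Fail} if there are fewer than $k$ components, or if some two of the $D_i$ are not joined by an edge of $G$.
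\item \textbf{Propagate.} Compute $K=\cl_G(D_1,\dots,D_k)$, and give color $i$ to $K_i$. Let $U=V\setminus K$. For $v\in U$, let $L(v)$ be the set of colors $i$ such that $v$ has no neighbor in $K_i$.
\item \textbf{Color the remaining vertices.} Sort each $L(v)$ by nonincreasing $|K_i|$, and cut it into consecutive blocks of size two, except that the last block may have size one. For each component $Q$ of $G[U]$, enumerate the choices of one block for every $v\in Q$, beginning with the choice of all first blocks. Apply Fact~\ref{fact:2sat} to each choice, and stop as soon as $G[Q]$ is colored.
\end{enumerate}
Return the result if it is a proper coloring of all of $G$. Otherwise return \textsc{Fail}.
\end{minipage}}
\end{center}

All arbitrary choices are made lexicographically. The algorithm \Color{} interleaves the steps of $\Try_2(G),\dots,\Try_n(G)$ and of the algorithm from Fact~\ref{fact:exact}. It outputs the first coloring that any of them returns.

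\begin{lemma}\label{lem:correct}
On every graph, \Color{} outputs an optimal coloring in time at most $2^n\poly(n)$.
\end{lemma}
\begin{proof}
The time bound follows from Fact~\ref{fact:exact}. Suppose that $\Try_k$ returns a coloring, so that $\chi(G)\le k$. Tied vertices have $\theta_G(u,v)>0$. By Lemma~\ref{lem:sound}, every $k$-coloring of $G$ is constant on each $D_i$. The sets $D_i$ are pairwise joined by edges, so every $k$-coloring uses all $k$ colors. Hence $\chi(G)=k$.
\end{proof}

\begin{lemma}\label{lem:run}
Let $V_1,\dots,V_k$ be the classes of a $k$-coloring of $G$. Let $H$ be a certified core of $G$ with $H_i\subseteq V_i$ for all $i$ and $\max_i|V_i\setminus H_i|<\min_i|H_i|$. Then $\Try_k(G)$ returns a coloring and, after renaming its colors,
\[
\cl_G(H)_i\subseteq K_i\subseteq V_i\qquad\text{for all }i.
\]
Every $v\in U\cap V_i$ satisfies $i\in L(v)$ and $|L(v)|\ge2$. The runtime of \Color{} is at most
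\begin{equation}\label{eq:time}
\poly(n)\cdot\Big(1+\sum_{Q}\prod_{v\in Q}\big\lceil|L(v)|/2\big\rceil\Big),
\end{equation}
where $Q$ ranges over the components of $G[U]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sound}, each component of the graph of ties lies in a single class $V_i$. Any two vertices of $H_i$ are tied, since $\theta_G\ge\theta_{G[H]}\ge1$ on such pairs. Thus each $H_i$ lies in one component, and every other component lies in some $V_i\setminus H_i$. The $k$ largest components are therefore those that contain the $H_i$. Phase 1 succeeds, and after renaming we have $H_i\subseteq D_i\subseteq V_i$. Lemma~\ref{lem:closure} now gives the stated inclusions.

A vertex $v\in U\cap V_i$ has no neighbor in $K_i\subseteq V_i$, so $i\in L(v)$. Also $|L(v)|\ge2$, since otherwise a move would be available. For each $Q$, the given coloring is consistent with some choice of blocks, so Phase 3 colors $G[Q]$. The combined coloring is proper by the definition of the lists. Finally, the product in \eqref{eq:time} is the number of choices of blocks for $Q$.
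\end{proof}

We record what this means in the semirandom model. Suppose that $\cG$ holds, and let $G$ be any graph that the adversary can produce. The first good core of $G_0$ satisfies the hypotheses of Lemma~\ref{lem:run} in $G$. Together with Lemma~\ref{lem:closure}, this gives
\begin{equation}\label{eq:compare}
W_i\subseteq K_i\subseteq V_i,\qquad U\subseteq X,\qquad\text{and each $v\in U$ misses every color in $L(v)\setminus\{\sigma(v)\}$.}
\end{equation}

\subsection{Balanced Classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Section~\ref{sec:structure} with $m=n/k$ and $\rho=1$. The hypothesis says that
\[
d\ge Ck\qquad\text{and}\qquad nk^2e^{-2d}\le\ln n .
\]
We split $\E[T^*(G_0)]$ according to three events.

\paragraph{There is no good core.} By Theorem~\ref{thm:structure}, this has probability at most $e^{-cdm}\le e^{-cCn}\le2^{-n}$ when $C$ is large. By Lemma~\ref{lem:correct}, it contributes at most $\poly(n)$.

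\paragraph{There is a good core, but $X$ is large.} By \eqref{eq:time} and \eqref{eq:compare}, we have $T^*(G_0)\le\poly(n)\,k^{|X|}$ on $\cG$. By the first part of Lemma~\ref{lem:tails}, the event $\cG\setminus\cE$ contributes at most $\poly(n)$.

\paragraph{The event $\cE$ holds.} For $v\in X$, let $f(v)$ be the number of pairs of colors that $v$ misses. Put $f(v)=0$ for $v\notin X$. Every integer $\ell\ge2$ satisfies $\lceil\ell/2\rceil\le1+\binom{\ell-1}2$. So \eqref{eq:compare} gives $\lceil|L(v)|/2\rceil\le1+f(v)$ for all $v\in U$, and \eqref{eq:time} gives
\[
T^*(G_0)\le\poly(n)\prod_{v\in V}(1+f(v))=\poly(n)\sum_{S\subseteq V}\prod_{v\in S}f(v).
\]
The product $\prod_{v\in S}f(v)$ counts the ways to choose a missed pair for each $v\in S$. By the second part of Lemma~\ref{lem:tails},
\[
\E\Big[\mathbf 1_{\cE}\sum_{S\subseteq V}\prod_{v\in S}f(v)\Big]\le\sum_{S\subseteq V}\Big(\frac{k^2}2\,e^{1-2d}\Big)^{|S|}\le\exp\Big(\frac e2\,nk^2e^{-2d}\Big)\le n^{e/2}.
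\]
Thus the third contribution is also at most $\poly(n)$.
\end{proof}

\subsection{Unequal Classes}\label{sec:unequal}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}, part 1]
We apply Section~\ref{sec:structure} with $m=n_1$ and $\rho=\alpha_k/\alpha_1$. Here $d\to\infty$ and $1/p=o(n)$. By Theorem~\ref{thm:structure} and the first part of Lemma~\ref{lem:tails}, the event $\cE$ has probability $1-o(1)$.

Call $v\in X$ \emph{bad} if it misses two colors $a,b$ with $n_a+n_b\ge n_2+n_3$. By the second part of Lemma~\ref{lem:tails}, the probability that $\cE$ holds and some vertex is bad is at most
\[
nk^2e^{1-p(n_2+n_3)}=o(1).
\]

Suppose that $\cE$ holds and no vertex is bad, and let $G$ be any graph that the adversary can produce. By \eqref{eq:compare}, we have $n_i-1/p\le|K_i|\le n_i$ for all $i$. The proportions $\alpha_i$ are fixed, so for large $n$ the inequality $|K_a|\ge|K_i|$ implies $n_a\ge n_i$.

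Let $v\in U\cap V_i$, and suppose that the first block $\{a,b\}$ of $L(v)$ does not contain $i$. Then $v$ misses $a$ and $b$, and $n_a,n_b\ge n_i$. Among any three distinct classes, the two largest have total size at least $n_2+n_3$. Hence $v$ is bad, a contradiction.

So every first block contains the planted color. The first 2-SAT instance of every component is therefore satisfiable, and $\Try_k(G)$ returns a coloring in polynomial time.
\end{proof}

\section{Lower Bound of \texorpdfstring{$\ln n/(n_2+n_3)$}{ln n/(n2+n3)}}\label{sec:LB}

We adapt the embedding argument of \cite{FK,CO} to unequal classes.

\begin{proof}[Proof of Theorem~\ref{thm:unequal}, part 2]
Suppose that such an algorithm exists. We show that 3-colorability is in $\mathsf{RP}$.

\paragraph{The reduction.} Let $F$ be a graph on $t$ vertices, with $t$ large. Let $n$ be the least integer that is at least $t^{\lceil2/\eps\rceil}$ and makes all $n_i$ integers. Let $F'$ consist of three disjoint copies of $F$. Add disjoint independent sets $N_1,\dots,N_k$, with $|N_i|=n_i-t$ for $i\le3$ and $|N_i|=n_i$ for $i\ge4$. Join every two of these sets completely, and join $F'$ completely to $N_4,\dots,N_k$. Call the resulting $n$-vertex graph $G_F$.

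We label $G_F$ uniformly at random, run the algorithm on it, and accept if the output is a proper $k$-coloring.

\paragraph{If $F$ is not 3-colorable.} One vertex from each of $N_4,\dots,N_k$ gives a clique of size $k-3$ that is completely joined to $F'$. So $G_F$ is not $k$-colorable, and we never accept.

\paragraph{If $F$ is 3-colorable.} Shifting the colors cyclically across the three copies gives a 3-coloring of $F'$ with $t$ vertices of each color.

Consider the semirandom model with a uniformly random partition of the given sizes. For $i\le3$, let $Z_i$ be the set of vertices of $V_i$ that have no $G_0$-neighbor in $V_1\cup V_2\cup V_3$. The vertices of $V_i$ belong to $Z_i$ independently, each with probability at least
\[
(1-p)^{n_2+n_3}\ge(1-o(1))\,n^{\eps-1}.
\]
By Fact~\ref{fact:bernstein}, with probability $1-o(1)$ all three sets $Z_i$ have size at least $n^{\eps/2}\ge t$.

On this event, the adversary maps the $i$th color class of $F'$ into $Z_i$ by a uniformly random injection, for each $i\le3$. For each $i\in[k]$ it lets $N_i$ be the rest of $V_i$. This defines a copy of $G_F$ on $V$. All of its edges join different planted classes. It contains $G_0$, because the chosen vertices have $G_0$-neighbors only in $V_4,\dots,V_k$. The adversary outputs this copy. Outside the event, it adds nothing.

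Conditioned on the event, the distribution of the output is invariant under permutations of $V$. It is therefore a uniformly labeled copy of $G_F$. Our random partition and adversary are a mixture of deterministic ones, so the algorithm succeeds with probability at least $2/3$ overall. It follows that we accept with probability at least $2/3-o(1)$.
\end{proof}

\appendix

\section{Sparse Uniform \texorpdfstring{$k$}{k}-Colorable Graphs}\label{sec:uniform}

We now prove Theorem~\ref{thm:uniform}. We first transfer the structural theorem to the uniform distribution by counting, as in \cite{DyF,CKV,MPRST}. The transfer loses an exponential factor, so it cannot control small components outside the core. For those we use a switching argument.

\subsection{Definitions}

Let $\cU\neq\emptyset$ be the set of $k$-colorable graphs on $V$ with exactly $M\ge Ck^2n$ edges, where $C$ is a sufficiently large absolute constant. Since $M\le n^2/2$, we have $n\ge2Ck^2$.

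For a partition $\sigma:V\to[k]$, let $N_\sigma$ be the number of pairs of vertices in different classes. Let $\cU_\sigma$ be the set of graphs in $\cU$ that $\sigma$ colors properly, so that $|\cU_\sigma|=\binom{N_\sigma}M$. Call $\sigma$ \emphdef{equitable} if its class sizes differ by at most one. Equitable partitions attain the maximum value $N$ of $N_\sigma$. Call $\sigma$ \emphdef{nearly balanced} if its class sizes lie in $[0.9n/k,\,1.1n/k]$. For such $\sigma$, we use the notation of Section~\ref{sec:structure} with $m=0.9n/k$ and $\rho=2$.

\begin{definition}
A graph $G\in\cU$ is \emphdef{typical} if it has a nearly balanced $k$-coloring, together with a good core for that coloring that spans at least $M/2$ edges. A certified core is \emphdef{large} if each of its parts has at least $0.8n/k$ vertices.
\end{definition}

The definition of a large core does not refer to any coloring.

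\subsection{Transferring between models}

\begin{lemma}\label{lem:typical}
At most a $2^{-n}$ fraction of the graphs in $\cU$ are not typical.
\end{lemma}
\begin{proof}
\emph{Nearly balanced partitions.} Let $\sigma$ be nearly balanced with $N_\sigma\ge M$, and plant it with $p=M/N_\sigma\ge2M/n^2$. Then $d\ge M/(kn)\ge Ck$ and $dm\ge M/k^2$. The number of edges of $G_0$ is binomial with mode $M$, so it equals $M$ with probability at least $1/(N_\sigma+1)\ge n^{-2}$. Conditioned on this, $G_0$ is uniform on $\cU_\sigma$. By Theorem~\ref{thm:structure}, all but an $n^2e^{-cM/k^2}$ fraction of $\cU_\sigma$ has a good core for $\sigma$ with at least $M/2$ edges.

\medskip\noindent\emph{Other partitions.} A partition with class sizes $n_i$ satisfies $2N_\sigma=n^2-n^2/k-\sum_i(n_i-n/k)^2$. If $\sigma$ is not nearly balanced, it follows that
\[
N-N_\sigma\ge\frac12\Big(\frac{n^2}{100k^2}-k\Big)\ge\frac{n^2}{400k^2}.
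\]
Since $N\le n^2/2$, we get $|\cU_\sigma|\le(N_\sigma/N)^M\binom NM\le e^{-M/(200k^2)}\binom NM$.

Summing over all $k^n$ partitions, the number of graphs in $\cU$ that are not typical is at most
\begin{equation}\label{eq:atypical}
k^n\,n^2e^{-c'M/k^2}\binom NM,\qquad\text{where }c'=\min\{c,1/200\}.
\end{equation}

\medskip\noindent\emph{The size of $\cU$.} Let $\sigma$ be equitable, and plant it as above. We have $1/p=m/d<n/k$. By the first part of Lemma~\ref{lem:tails} and Markov's inequality,
\[
\Pr[\cG,\ |X|>n/k]\le k^{-n/k}\le3^{-\sqrt n}.
\]
Conditioning on $M$ edges costs a factor of at most $n^2$. So at least half of the graphs in $\cU_\sigma$ have a good core and satisfy $|X|\le n/k$. By Lemmas~\ref{lem:sound} and~\ref{lem:closure}, the coloring of $W$ in such a graph is unique up to renaming. The graph therefore has at most $k!\,k^{n/k}\le k^{2n/k}\le4^n$ $k$-colorings.

There are at most $4^n$ vectors of class sizes, and an equitable vector has the largest multinomial coefficient. So there are at least $k^n/4^n$ equitable partitions. Counting pairs $(\sigma,G)$ gives
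\[
|\cU|\ \ge\ \frac{k^n}{4^n}\cdot\frac12\binom NM\cdot\frac1{4^n}\ \ge\ \frac{k^n}{32^n}\binom NM .
\]
By \eqref{eq:atypical}, the fraction of graphs that are not typical is at most $32^nn^2e^{-c'Cn}\le2^{-n}$.
\end{proof}

\subsection{The components outside the core}

Lemma~\ref{lem:run} applies to every typical graph $G$. Let $U(G)$ be the set of vertices left uncolored after Phase 2 of $\Try_k(G)$. For $1\le t\le n$, let $\cP_t$ be the set of pairs $(G,\tau)$ in which $G$ is typical and $\tau$ is a tree on $t$ vertices contained in $G[U(G)]$.

\begin{lemma}\label{lem:switch}
For every $t$, we have $|\cP_t|\le n(2k)^{-t}\,|\cU|$.
\end{lemma}
\begin{proof}
Put $\bar d=M/(kn)$, $s=\lfloor\bar d/10\rfloor$ and $r=st-(t-1)$. Since $Ck\le\bar d\le n/(2k)$, we have $1\le s\le0.8n/k$ and $1\le r\le sn\le M/2$.

Fix $(G,\tau)\in\cP_t$, and let $S$ be the vertex set of $\tau$. Fix a coloring $\sigma$ and a good core that witness that $G$ is typical. This core is large, and by Lemma~\ref{lem:run} it avoids $S$. Hence $G-S$ has at least $M/2$ edges and has a large core. Let $H$ be the first large core of $G-S$, in the order fixed in Section~\ref{sec:leftover}.

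The tuple $H$ is also a certified core of $G$. By Lemma~\ref{lem:sound}, its parts lie in distinct classes of $\sigma$. Each part omits at most $0.3n/k$ vertices of its class, so Lemma~\ref{lem:run} applies to $H$ after renaming colors. Thus each part of $H$ lies in the corresponding part of $K$. Every $v\in S$ has $|L(v)|\ge2$. We can therefore fix an index $j(v)$ such that $v$ has no neighbor in $H_{j(v)}$, and $H_{j(v)}$ lies outside the class of $v$.

A \emph{switching} of $(G,\tau)$ consists of three steps:
\begin{enumerate}
\item delete the $t-1$ edges of $\tau$;
\item join each $v\in S$ to $s$ vertices of $H_{j(v)}$;
\item delete $r$ edges of $G-S$.
\end{enumerate}
The resulting graph $G'$ has $M$ edges and is properly colored by $\sigma$, so $G'\in\cU$. Since $\binom xy\ge(x/y)^y$, the number of switchings of $(G,\tau)$ is at least
\[
\Big(\frac{0.8n}{ks}\Big)^{st}\Big(\frac M{2r}\Big)^r .
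\]

We claim that $G$ and the switching are determined by four things: the graph $G'$, the tree $\tau$, the indices $j(v)$, and the set of edges deleted in step 3. Indeed, restoring those edges to $G'-S$ gives $G-S$, which determines $H$. The edges added in step 2 are then exactly the edges of $G'$ between $v$ and $H_{j(v)}$, for $v\in S$. Removing them and restoring $\tau$ recovers $G$.

There are at most $\binom nt t^{t-2}\le(en)^t$ trees, $k^t$ choices of indices, and $(en^2/(2r))^r$ sets of $r$ edges. Writing $q=M/(en^2)$, we obtain
\[
\frac{|\cP_t|}{|\cU|}\le(enk)^t\,q^{-r}\Big(\frac{ks}{0.8n}\Big)^{st}=\frac1q\left[enkq\Big(\frac{ks}{0.8nq}\Big)^{s}\right]^t .
\]
We have $nq=k\bar d/e$, so $enkq=k^2\bar d$ and $ks/(0.8nq)\le e/8<1/2$. The expression in square brackets is thus at most $k^2\bar d\,2^{-s}$. This is at most $1/(2k)$, because $\bar d\ge Ck$. Finally, $1/q\le n$.
\end{proof}

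\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemmas~\ref{lem:correct} and~\ref{lem:typical}, the graphs that are not typical contribute at most $\poly(n)$ to the average runtime. For typical graphs we use \eqref{eq:time}. A component with $t$ vertices contributes at most $k^t$ to the sum there, and it has a spanning tree. By Lemma~\ref{lem:switch}, the typical graphs contribute at most
\[
\poly(n)\Big(1+\sum_{t=1}^nk^t\,\frac{|\cP_t|}{|\cU|}\Big)\le\poly(n)\Big(1+n\sum_{t\ge1}2^{-t}\Big)\le\poly(n).\qedhere
\]
\end{proof}

\end{document}
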